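\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem{rmk}[defi]{Remark}
\newtheorem*{conv}{Convention}
\newtheorem*{plan}{Organization of the paper}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem*{thm2}{Theorem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\FB}{\mathcal{F}_{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Op}{\mathit{Operad}}
\newcommand{\Bi}{\mathit{Bimod}}
\newcommand{\Top}{\mathit{Top}}

\title{A short proof of the delooping theorem for bimodules over an operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

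\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\eta:O\to O'$ be a map of topological operads, with $O$ $\Sigma$-cofibrant and $O'(1)$ contractible. We give a short proof of Ducoulombier's theorem that there is an explicit weak equivalence of $\C_1$-algebras from $\Omega\Op^h(O;O')$ to $\Bi_O^h(O;O')$, and likewise for every truncation. We decompose a bar resolution of $O$ into pieces indexed by trees. The trees with one vertex account for the loop space. The others do not change the homotopy type, as one sees by sliding their root down.
\end{abstract}

\section*{Introduction}

The little cubes operad $\C_d$ of Boardman--Vogt and May \cite{BV,May} encodes the structure of $d$-fold loop spaces. A grouplike $\C_d$-algebra always has a $d$-fold delooping, but it can be hard to say what this delooping is. For the space of long embeddings modulo immersions, with $n\geq d+3$, the answer is known \cite{AT,BW,Duc,DT}:
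$$
\overline{Emb}_c(\mathbb{R}^d;\mathbb{R}^n)\simeq\Omega^d\Bi^h_{\C_d}(\C_d;\C_n)\simeq\Omega^{d+1}\Op^h(\C_d;\C_n).
$$
The second equivalence comes from a general theorem of Ducoulombier \cite[Theorem 3.1]{Duc}. Our purpose is to prove that theorem in a simpler way. Below, $T_k$ denotes the restriction to arities at most $k$, and $k=\infty$ is the untruncated case.

\begin{thm2}[Theorem \ref{main}]
Let $O$ be a $\Sigma$-cofibrant operad, let $\eta:O\to O'$ be a map of operads and let $1\leq k\leq\infty$. If $O'(1)$ is contractible, then there is an explicit weak equivalence of $\C_1$-algebras
$$
\xi_k:\Omega\big(T_k\Op^h(T_kO;T_kO')\big)\longrightarrow T_k\Bi_O^h(T_kO;T_kO').
$$
\end{thm2}

The operads may have arbitrary spaces of constants. The hypothesis of \cite{Duc} that $O$ is well pointed is not needed. For general $O'(1)$, the same proof identifies the loop space with the fiber of a fibration from the space of bimodule maps to $O'(1)$.

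\medskip
\noindent\textbf{Earlier proofs.} The first results of this kind concern non-symmetric operads. Turchin \cite{Tur} treats the associative operad using explicit resolutions. Dwyer and Hess \cite{DH} obtain the fiber sequence from a study of moduli spaces of bimodules, whose main input is a computation of the derived enveloping operad of a bimodule. Batanin and De Leger \cite{BD} give another proof, based on a homotopy theory of polynomial monads. Hoang \cite{Hoang} shortens the formal part of the argument of Dwyer and Hess and extends it to symmetric operads. He still needs the derived enveloping operad, which he computes in a separate paper, and his statement involves neither truncations nor $\C_1$-actions.

To our knowledge, the only proof of the full statement is the one in \cite{Duc}; a relative version for reduced operads is given in \cite{DTW}. That proof works with trees whose vertices are labelled by other trees, and compares the fibers of two towers. These fibers involve many cells glued to one another, and the gluing is controlled by a second induction over diagrams indexed by Reedy categories.

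\medskip
\noindent\textbf{The present proof.} We resolve $O$ by a simplicial operad $P$ which is free in each degree, so that a simplex of $P$ is a tree of generators. The bar construction $B(O,P,O)$ then has one piece $\Delta^q\times H(T)$ for each non-degenerate $q$-simplex $T$, where $H(T)$ is a polyhedron of height functions on the vertices of $T$. We attach these pieces \emph{one tree at a time}, ordered first by $q$ and then by the number of vertices. If $T$ has one vertex, the piece is $\Delta^q\times[0,1]$, which is exactly what is needed to extend a loop of operad maps over the generator $T$. If $T$ has more vertices, attaching the piece is an acyclic cofibration. The theorem follows at once. There is no gluing problem to solve and no enveloping operad to compute, and the same argument serves for all $k$.

Several ingredients are borrowed. The formulas for $\xi_k$ and for the $\C_1$-action are those of \cite{Duc}, which builds on \cite{Tur}; the action is of the kind studied in \cite{MS}. Lemma \ref{root} is a variant of a contractibility statement in \cite[Section 3.4.1]{Duc}. The use of the bar construction and of degreewise free operads in this problem goes back to \cite{DH}, and the description of bar constructions by metric trees is classical (see \cite{Ching}). Our contribution is the filtration, which allows Lemma \ref{root} to be applied to each tree separately, and the uniform treatment of truncations. The proof uses no result of \cite{Duc}.

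\begin{plan}
The \textit{first section} fixes the notation for truncated operads and builds the resolution $P$. The \textit{second section} introduces the bar resolution, its filtration by trees and the $\C_1$-action. The \textit{last section} defines $\xi_k$ and proves the theorem by induction along the filtration.
\end{plan}

\begin{conv}
Spaces are compactly generated, and fibrations are Serre fibrations. Truncated operads and truncated bimodules are algebras over coloured operads. They therefore form model categories in which weak equivalences and fibrations are defined arity by arity \cite[Theorem 2.1]{BM}, \cite[Section 2.2]{DFT}. All objects are fibrant, and an object built by freely attaching cells is cofibrant. As in \cite{Duc}, the derived mapping space is the space of maps out of a cofibrant replacement of the source.

Geometric realization commutes with colimits and finite products. Hence the realization of a simplicial operad or bimodule is computed arity by arity, commutes with free objects, and is a left adjoint. We also use two standard facts.
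\begin{enumerate}[label=(\Alph*)]
\item A degreewise weak equivalence between simplicial spaces whose degeneracies are closed cofibrations realizes to a weak equivalence \cite[Proposition A.1]{Segal}, \cite[Theorem 2.2]{ERW}.
\item A map between towers of fibrations which is a weak equivalence at each stage induces a weak equivalence of the limits \cite[Section 15.10]{Hir}.
\end{enumerate}
\end{conv}

\section{Topological operads and a free simplicial resolution}

In this section we recall the notion of truncated operad and choose a cofibrant replacement whose simplices are trees. For the rest of the paper we fix $1\leq k\leq\infty$ and a map of operads $\eta:O\to O'$, with $O$ $\Sigma$-cofibrant.

\subsection{Sequences and truncated operads}

A \textit{sequence} is a family of right $\Sigma_m$-spaces $M(m)$, $m\geq0$. It is \textit{$\Sigma$-cofibrant} if each $M(m)$ is a retract of a free $\Sigma_m$-cell complex. The truncation $T_kM$ is obtained by replacing $M(m)$ with the empty space for $m>k$. The composition product is
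$$
(M\circ N)(m)=\coprod_{r\geq0}M(r)\times_{\Sigma_r}N^{\otimes r}(m),
\qquad\text{where}\quad
N^{\otimes r}(m)=\coprod_{f:\{1,\dots,m\}\to\{1,\dots,r\}}\ \prod_{i=1}^rN(|f^{-1}(i)|).
$$
Its unit $\mathbf{1}$ is a point in arity $1$. Notice that $(M\circ N)(m)$ involves $N(j)$ only for $j\leq m$.

\begin{lmm}\label{comp}
If $M$ is $\Sigma$-cofibrant and $N\to N'$ is a weak equivalence in arities at most $k$, then so is $M\circ N\to M\circ N'$.
\end{lmm}

\begin{proof}
For $m\leq k$, the map $N^{\otimes r}(m)\to N'^{\otimes r}(m)$ is a weak equivalence. Up to retract, $M(r)$ is a free $\Sigma_r$-cell complex. In that case $M(r)\times_{\Sigma_r}Z$ is a bundle over $M(r)/\Sigma_r$ with fiber $Z$, so it depends on the $\Sigma_r$-space $Z$ in a way which preserves weak equivalences.
\end{proof}

A \textit{$k$-truncated operad} is a sequence concentrated in arities at most $k$, with a unit and with those compositions $\circ_i$ whose two arguments and whose result have arity at most $k$. The operad axioms are imposed whenever they make sense.

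Our trees are planar and rooted, and are drawn with the root at the bottom. We write $V(T)$ for the set of vertices of $T$ and $|T|$ for its number of leaves. Vertices without inputs are allowed, and so is the \textit{trivial tree}, which has one leaf and no vertex.

A tree with at most $k$ leaves, labelled by operations of a $k$-truncated operad, has a composite which is independent of the order in which the edges are contracted. Indeed, absorbing a vertex without inputs into the vertex below it is always allowed, and commutes with any other allowed contraction. Once this has been done as often as possible, no subtree has more than $k$ leaves and the usual argument applies. Consequently, the free $k$-truncated operad on a set of generators of arity at most $k$ consists of the trees with at most $k$ leaves, with vertices labelled by generators and with a numbering of the leaves. The symmetric groups act freely on it.

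\subsection{The resolution and its generators}

\begin{const}\label{consP}
Let $S_\bullet$ be the singular complex of $T_kO$. We define simplicial $k$-truncated operads $P^q_\bullet$ over $S_\bullet$, starting from the initial object $P^0_\bullet$. Given $P^q_\bullet$, let $G_q$ be the set of all commutative squares of simplicial sets
$$
\xymatrix@R=14pt{
\partial\Delta[q]\ar[r]\ar[d] & P^q_\bullet(m)\ar[d]\\
\Delta[q]\ar[r] & S_\bullet(m)
}
$$
with $m\leq k$. For such a square $g$ we put $|g|=m$. We obtain $P^{q+1}_\bullet$ from $P^q_\bullet$ by freely attaching, for each $g\in G_q$, a $q$-simplex of arity $|g|$ along the top map. This simplex is also denoted by $g$. Let $P_\bullet$ be the union of the $P^q_\bullet$. We write $P$ and $P^q$ for the realizations, and $\mu:P\to T_kO$ for the induced map.
\end{const}

\begin{pro}\label{propP}
The map $\mu$ makes $P$ a cofibrant replacement of $T_kO$. The truncated operad $P^{q+1}$ is obtained from $P^q$ by freely attaching a cell $\Delta^q$ of arity $|g|$ for each $g\in G_q$. In each simplicial degree $q$, the truncated operad $P_q$ is free on $G_q$ together with the degeneracies of the elements of $G_j$, $j<q$.
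\end{pro}

\begin{proof}
The second claim follows by realizing the pushouts of Construction \ref{consP}, and it shows that $P$ is cofibrant. For the third claim, observe that in degree $q$ the attachment of a $j$-simplex adds one free generator for each surjection $[q]\to[j]$. In particular, $P^q_\bullet$ and $P_\bullet$ agree in degrees less than $q$. So every map $\partial\Delta[q]\to P_\bullet(m)$ lands in $P^q_\bullet(m)$, and $P_\bullet(m)\to S_\bullet(m)$ is a trivial Kan fibration by construction. Hence $\mu$ is a weak equivalence.
\end{proof}

By a \textit{$q$-tree} we mean a tree with at most $k$ leaves whose vertices are labelled by free generators of $P_q$. Numbering the leaves from left to right, we see that the $q$-trees represent the orbits of the symmetric groups in $P_q$. Degeneracy operators send generators to generators, so \emph{they change the labels of a tree but not its shape}. The non-degenerate $q$-trees with one vertex are the elements of $G_q$.

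\section{Bimodules and the bar resolution}

We now build from $P$ a cofibrant replacement $B$ of $T_kO$ as a bimodule. We describe its cells, and then the action of $\C_1$ on the space of maps from $B$ to $T_kO'$.

\subsection{Truncated bimodules and free bimodules}

A \textit{$k$-truncated $O$-bimodule} is a sequence $M$ concentrated in arities at most $k$, with a left action $T_k(O\circ M)\to M$ and a right action $T_k(M\circ O)\to M$. These are required to be unital, associative and compatible whenever the axioms make sense. Thus all of $O$ acts on the left, including its operations of arity greater than $k$. From now on, ``bimodule'' means $k$-truncated $O$-bimodule. Both $T_kO$ and $T_kO'$ are bimodules, the latter through $\eta$. The free bimodule on a truncated sequence $X$ is
$$
\FB(X)=T_k(O\circ X\circ O).
$$

\subsection{The bar resolution}

\begin{const}\label{consB}
Define sequences $X_n$ by
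$$
X_0=\mathbf{1}\qquad\text{and}\qquad X_{n+1}=T_k(X_n\circ P).
$$
A point of $X_n$ is a tree with $n$ levels of vertices, labelled by $P$, which has at most $k$ edges just above each level. This bound is preserved if one composes two adjacent levels, inserts a level of units, removes the top level, or passes to one of the trees standing on the bottom level. Therefore the bimodules
$$
B_n=\FB(X_n)
$$
form a simplicial bimodule. The inner faces compose two adjacent levels. The faces $d_0$ and $d_n$ apply $\mu$ to the bottom and top level respectively, and let the result act. The degeneracies insert a level of units. We denote the realization by $B$. Applying $\mu$ to all labels and composing gives a bimodule map $B\to T_kO$. For $k=\infty$, $B$ is the two-sided bar construction $B(O,P,O)$.
\end{const}

We write $\Delta^n=\{0\leq u_1\leq\dots\leq u_n\leq1\}$ and call $u_i$ the height of the $i$-th level. A bimodule map $F:B\to M$ is then the same as a family of equivariant maps $X_n\times\Delta^n\to M$, written $(y;u)\mapsto F(y;u)$, which satisfy the following relations.
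\begin{enumerate}[label=(\roman*)]
\item Two adjacent levels of equal height may be composed.
\item A level of units may be erased, together with its height.
\item If $u_1=0$ and $y=p(y_1,\dots,y_r)$, then $F(y;u)=\mu(p)\big(F(y_1;u'),\dots,F(y_r;u')\big)$, where $u'=(u_2,\dots,u_n)$.
\item If $u_n=1$ and $y=y'(p_1,\dots,p_r)$, then $F(y;u)=F(y';u'')\big(\mu(p_1),\dots,\mu(p_r)\big)$, where $u''=(u_1,\dots,u_{n-1})$.
\end{enumerate}

The sequence $X_n$ is the realization of the simplicial sequence $q\mapsto X_n(P_q)$, defined by the same recursion with $P_q$ in place of $P$. The symmetric groups act freely on $X_n(P_q)$, since it maps equivariantly to $P_q$. So each $X_n(m)$ is a free $\Sigma_m$-CW complex, and the insertions of units $X_n\to X_{n+1}$ are inclusions of subcomplexes.

\begin{pro}\label{Bequiv}
The map $B\to T_kO$ is a weak equivalence.
\end{pro}

\begin{proof}
Consider the simplicial sequence
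$$
B'_n=T_k(O\circ X_n\circ P)=T_k(O\circ X_{n+1}),
$$
defined like $B_\bullet$ except that the last face uses the composition of $P$. It is augmented over $T_kO$, and adding a level of units at the very top is an extra degeneracy. Hence $|B'_\bullet|\to T_kO$ is a homotopy equivalence in each arity.

This map factors through the map $|B'_\bullet|\to B$ given by applying $\mu$ to the top level. Each $B'_n\to B_n$ is a weak equivalence, by Lemma \ref{comp} applied first with $M=X_n$ and then with $M=O$. The degeneracies of $B'_\bullet$ and $B_\bullet$ are closed cofibrations, because $(X_{n+1},X_n)$ is an equivariant NDR pair, and such pairs are stable under finite products and passage to orbits \cite[Appendix]{May}. By (A), $|B'_\bullet|\to B$ is a weak equivalence, and the result follows.
\end{proof}

\subsection{Height functions and the filtration by trees}

\begin{defi}\label{height}
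A \textit{height function} on a $q$-tree $T$ is a map $t:V(T)\to[0,1]$ such that
\begin{enumerate}[label=(\alph*)]
\item $t$ is non-decreasing along each path going up from the root;
\item for every $s$, the subtree spanned by the vertices $v$ with $t(v)\leq s$ has at most $k$ leaves.
\end{enumerate}
In (b), the empty set of vertices spans the trivial tree. Let $H(T)\subset[0,1]^{V(T)}$ be the space of height functions, and let $H^-(T)$ be the subspace of those which take the value $0$ or the value $1$. We put
$$
D(T)=\Delta^q\times H(T)\qquad\text{and}\qquad D^-(T)=\big(\partial\Delta^q\times H(T)\big)\cup\big(\Delta^q\times H^-(T)\big).
$$
\end{defi}

Condition (b) is automatic when $k=\infty$. If $T$ has one vertex, then $H(T)=[0,1]$ and $H^-(T)=\{0,1\}$. If $T$ has two vertices, then $H(T)$ is the triangle $0\leq t_1\leq t_2\leq1$, and $H^-(T)$ consists of only two of its three sides.

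In general, $H^-(T)\subset H(T)$ are subcomplexes of the standard triangulation of the cube, that is, realizations of simplicial subsets $H^-_\bullet(T)\subset H_\bullet(T)\subset\Delta[1]^{V(T)}$. An element of $H_n(T)$ is a map $\lambda:V(T)\to\{0,\dots,n+1\}$ satisfying (a) and (b). It belongs to $H_n^-(T)$ if it takes the value $0$ or $n+1$. The pair $(\lambda,u)$, with $u\in\Delta^n$, represents the height function $v\mapsto u_{\lambda(v)}$, where $u_0=0$ and $u_{n+1}=1$.

Since $P_q$ is free, writing an element of $P_q$ as a composite of $n$ levels amounts to distributing the vertices of its tree monotonically among these levels. The bound in Construction \ref{consB} is then condition (b). This gives the description on which everything rests:
\begin{equation}\label{simplices}
\text{the orbits of $q$-simplices of $X_n$ are the pairs $(T,\lambda)$, with $T$ a $q$-tree and $\lambda\in H_n(T)\setminus H_n^-(T)$.}
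\end{equation}
As degeneracies preserve the shape of trees, the simplex $(T,\lambda)$ is degenerate if and only if $T$ is.

For $q,l\geq0$, let $X_n^{q,l}\subset X_n$ be the subcomplex generated by the simplices of dimension less than $q$ and by the $q$-simplices whose tree has at most $l$ vertices. The faces and degeneracies of $B_\bullet$ either keep the tree $T$ or replace it by some of its subtrees. So the bimodules $B_n^{q,l}=\FB(X_n^{q,l})$ form a simplicial bimodule, whose realization we denote by $B^{q,l}$. We have
\begin{equation}\label{filtration}
B^{0,0}=\FB(\mathbf{1}),\qquad B^{q+1,0}=\operatorname*{colim}_l B^{q,l},\qquad B=\operatorname*{colim}_q B^{q,0}.
\end{equation}

\begin{pro}\label{cells}
For $l\geq1$, there is a pushout of bimodules
$$
\xymatrix@R=16pt{
\FB\big(\coprod_T D^-(T)\times\Sigma_{|T|}\big)\ar[r]\ar[d] & B^{q,l-1}\ar[d]\\
\FB\big(\coprod_T D(T)\times\Sigma_{|T|}\big)\ar[r] & B^{q,l}
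}
$$
where $T$ runs over the non-degenerate $q$-trees with $l$ vertices, and the summand of $T$ is placed in arity $|T|$. In particular, $B$ is a cofibrant replacement of $T_kO$.
\end{pro}

\begin{proof}
Any $\lambda\in H_n(T)$ writes $T$ as a composite of $n+2$ levels, numbered from $0$ to $n+1$. Evaluate the labels at $x\in\Delta^q$ and apply $\mu$ to the two outer levels. This defines a map
$$
\Delta^q\times H_n(T)\longrightarrow B_n^{q,l}(|T|),
$$
which is simplicial in $n$. It lands in $B_n^{q,l-1}$ when $x\in\partial\Delta^q$. It also does so when $\lambda\in H_n^-(T)$, because each tree in the $n$ middle levels then has fewer than $l$ vertices. We obtain a square of simplicial bimodules, whose realization is the square of the statement.

It suffices to see that this square is a pushout in each degree $n$. The summands indexed by $\lambda\in H_n^-(T)$ are the same in the two left-hand corners, so they contribute nothing. Every other $\lambda$ attaches a free cell $\Delta^q\times\Sigma_{|T|}$ along its boundary. By (\ref{simplices}), these are exactly the cells of $X_n^{q,l}$ which are not in $X_n^{q,l-1}$, and $\FB$ preserves pushouts.

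Finally, each $(D(T),D^-(T))$ is a CW pair, so $B$ is cofibrant by (\ref{filtration}). It is a replacement of $T_kO$ by Proposition \ref{Bequiv}.
\end{proof}

\subsection{The action of $\C_1$ on the space of bimodule maps}

Let $c=\langle c_1,\dots,c_r\rangle\in\C_1(r)$ and let $F_1,\dots,F_r:B\to T_kO'$ be bimodule maps. We define the value of $c(F_1,\dots,F_r)$ at $(y;u)\in X_n\times\Delta^n$.

The configuration $c$ divides $[0,1]$ into $r$ little intervals and $r+1$ closed gaps, some of which may be points. Distribute the levels of $y$, in order, among these segments according to their heights. This cuts $y$ into horizontal slices. A slice with $j$ levels is a forest of points of $X_j$; if $j=0$, it is a forest of trivial trees. In the slice of $c_i$, rescale the heights by $c_i^{-1}$ and replace each tree by its image under $F_i$. In the slice of a gap, apply $\eta\mu$ to all the labels. Then compose everything in $O'$.

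A level lying at an endpoint of $c_i$ can be placed either in $c_i$ or in the adjacent gap. By (iii) and (iv) for $F_i$, both choices give the same result. So the formula is well defined. It is continuous in all its variables, since the possible distributions of the levels form a finite closed cover.

The map $c(F_1,\dots,F_r)$ inherits relations (i) and (ii) from the $F_i$. It satisfies (iii) and (iv) because a level of height $0$ or $1$ can be placed in the lowest or the highest gap. Cutting a slice further gives the same result as making all the cuts at once, and two adjacent gaps can be merged. Hence these operations are compatible with the composition of $\C_1$, and they are clearly unital and equivariant. Thus $T_k\Bi_O(B;T_kO')$ is a $\C_1$-algebra.

\section{Proof of the delooping theorem}

By Propositions \ref{propP} and \ref{cells}, we may take
$$
T_k\Op^h(T_kO;T_kO')=T_k\Op(P;T_kO')\qquad\text{and}\qquad T_k\Bi^h_O(T_kO;T_kO')=T_k\Bi_O(B;T_kO').
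$$
The first space is based at $\eta\mu$. Evaluation at the trivial tree defines a map $ev$ from the second space to $O'(1)$.

\begin{thm}\label{main}
Let $O$ be a $\Sigma$-cofibrant operad, let $\eta:O\to O'$ be a map of operads and let $1\leq k\leq\infty$. The map $ev$ is a fibration, and there is an explicit map of $\C_1$-algebras
$$
\xi_k:\Omega\big(T_k\Op^h(T_kO;T_kO')\big)\longrightarrow T_k\Bi_O^h(T_kO;T_kO')
$$
which is a weak equivalence onto the fiber of $ev$ over the unit. In particular, $\xi_k$ is a weak equivalence if $O'(1)$ is contractible.
\end{thm}

A loop $\gamma$ is a continuous family of maps of truncated operads $\gamma_s:P\to T_kO'$, $s\in[0,1]$, with $\gamma_0=\gamma_1=\eta\mu$. We define $\xi_k(\gamma)(y;u)$ by applying $\gamma_{u_i}$ to the labels of the $i$-th level of $y$ and composing in $O'$. In other words, $\xi_k(\gamma)(-;u)$ is the composite
\begin{equation}\label{xi}
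X_n\subset P\circ\dots\circ P\xrightarrow{\ \gamma_{u_1}\circ\,\cdots\,\circ\gamma_{u_n}\ }O'\circ\dots\circ O'\longrightarrow O',
\end{equation}
where $\circ$ is the composition product. Relations (i) and (ii) hold because each $\gamma_s$ is a map of operads. Relations (iii) and (iv) hold because $\gamma_0=\gamma_1=\eta\mu$. The trivial tree is sent to the unit.

The map $\xi_k$ commutes with the action of $\C_1$. Indeed, for loops $\gamma^1,\dots,\gamma^r$, both $\xi_k(c(\gamma^1,\dots,\gamma^r))$ and $c(\xi_k\gamma^1,\dots,\xi_k\gamma^r)$ apply $\gamma^i_{c_i^{-1}(s)}$ to a level whose height $s$ lies in $c_i$, apply $\eta\mu$ to the other levels, and compose.

\subsection{Initialization: The two towers}

Let $\LL^q=\Omega\,T_k\Op(P^q;T_kO')$. Let $\MM^{q,l}$ be the space of bimodule maps $B^{q,l}\to T_kO'$ which send the trivial tree to the unit. All the labels of a point of $X_n^{q,0}$ belong to $P^q$. So formula (\ref{xi}) defines maps
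$$
\xi^q:\LL^q\longrightarrow\MM^{q,0},
$$
compatible with restriction. We show by induction on $q$ that they are weak equivalences. For $q=0$, both spaces are points.

By Proposition \ref{cells}, for $l\geq1$ there is a pullback
\begin{equation}\label{pullback}
\vcenter{\xymatrix@R=16pt{
\MM^{q,l}\ar[r]\ar[d] & \prod_T\Top\big(D(T);O'(|T|)\big)\ar[d]\\
\MM^{q,l-1}\ar[r] & \prod_T\Top\big(D^-(T);O'(|T|)\big)
}}
\end{equation}
where $T$ runs over the non-degenerate $q$-trees with $l$ vertices. Its vertical maps are fibrations.

\subsection{Induction: Trees with at least two vertices}

\begin{lmm}\label{root}
If $T$ has at least two vertices, then the inclusion $H^-(T)\to H(T)$ is a homotopy equivalence.
\end{lmm}

\begin{proof}
Slide the root linearly down to height $0$, leaving the other vertices in place. Condition (a) of Definition \ref{height} is preserved. So is condition (b), since the only new subtree which can appear is the root alone, and the root has at most $k$ inputs. This is a deformation retraction of $H(T)$ onto the subspace $H^0$ where the root has height $0$.

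We have $H^0\subset H^-(T)$, and the deformation preserves $H^-(T)$. Indeed, if some vertex has height $0$, then so has the root, and nothing moves. If some vertex has height $1$, then a vertex other than the root has height $1$, by (a) and because $T$ has at least two vertices. That vertex does not move. So $H^-(T)$ also deformation retracts onto $H^0$.
\end{proof}

\begin{pro}\label{composite}
The restriction $\MM^{q+1,0}\to\MM^{q,1}$ is an acyclic fibration.
\end{pro}

\begin{proof}
For $l\geq2$, Lemma \ref{root} shows that each $H^-(T)\to H(T)$ is an acyclic cofibration. So is its pushout product $D^-(T)\to D(T)$ with $\partial\Delta^q\to\Delta^q$. By (\ref{pullback}), $\MM^{q,l}\to\MM^{q,l-1}$ is an acyclic fibration. By (\ref{filtration}), $\MM^{q+1,0}$ is the limit of this tower.
\end{proof}

\subsection{Induction: Trees with one vertex}

\begin{pro}\label{generators}
The restriction $\LL^{q+1}\to\LL^q$ is a fibration. If $\xi^q$ is a weak equivalence, then so is $\xi^{q+1}$.
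\end{pro}

\begin{proof}
The non-degenerate $q$-trees with one vertex are the generators $g\in G_q$. For these, $D(g)=\Delta^q\times[0,1]$ and $D^-(g)$ is its boundary. Consider the diagram
$$
\xymatrix@R=16pt{
\LL^{q+1}\ar[r]^{\zeta}\ar[d] & \MM^{q,1}\ar[r]\ar[d] & \prod_{g}\Top\big(\Delta^q\times[0,1];O'(|g|)\big)\ar[d]\\
\LL^q\ar[r]^{\xi^q} & \MM^{q,0}\ar[r] & \prod_{g}\Top\big(\partial(\Delta^q\times[0,1]);O'(|g|)\big)
}
$$
in which $\zeta$ is $\xi^{q+1}$ followed by restriction. The right square is the pullback (\ref{pullback}).

Write $(g,x)\in P$ for the point $x$ of the cell $g$. The top row sends $\gamma$ to the maps $(x,s)\mapsto\gamma_s(g,x)$. The bottom row sends $\gamma$ to the maps equal to $\gamma_s(g,x)$ for $x\in\partial\Delta^q$, and to $\eta\mu(g,x)$ for $s\in\{0,1\}$. By Proposition \ref{propP}, extending a loop from $P^q$ to $P^{q+1}$ means exactly extending these maps over $\Delta^q\times[0,1]$. So the outer rectangle is a pullback, and $\LL^{q+1}\to\LL^q$ is a fibration.

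It follows that the left square is a pullback. Thus $\zeta$ is the base change of $\xi^q$ along a fibration, and it is a weak equivalence if $\xi^q$ is. By Proposition \ref{composite}, $\xi^{q+1}$ is then a weak equivalence too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The map $ev$ is the restriction along the cofibration $\FB(\mathbf{1})=B^{0,0}\to B$, and it is a fibration by Proposition \ref{cells}. Its fiber over the unit is the limit of the tower of fibrations $\{\MM^{q,0}\}$. The loop space is the limit of the tower of fibrations $\{\LL^q\}$. By Proposition \ref{generators} and induction, every $\xi^q$ is a weak equivalence. By (B), their limit $\xi_k$ is a weak equivalence onto the fiber. If $O'(1)$ is contractible, the inclusion of this fiber is also a weak equivalence.
\end{proof}

\begin{rmk}
The constructions for $k-1$ map naturally to the truncations of those for $k$, so the maps $\xi_k$ commute with the restrictions in $k$.

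Our resolutions differ from those of \cite{Duc}. This does not affect the statement, since any cofibrant replacement computes the derived mapping space. For $k=\infty$ and $O$ well pointed, the two maps are easily compared. Apply Construction \ref{consP} to the Boardman--Vogt resolution $\mathcal{BV}(O)$, and let $\mu$ be the composite $P\to\mathcal{BV}(O)\to O$. All our arguments apply to this $P$. Giving each vertex the height of its level defines a bimodule map over $O$ from $B$ to the cofibrant replacement $\mathcal{WB}(O)$ of \cite[Theorem 2.6]{Duc}. It induces a weak equivalence of mapping spaces, as does $P\to\mathcal{BV}(O)$, and these equivalences intertwine $\xi_\infty$ with the map $\xi$ of \cite{Duc}.
\end{rmk}

\end{document}
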